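\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bs}{\boldsymbol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\axl}{axl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Div}{\mathrm{Div}_s\,}
\newcommand{\Grad}{\mathrm{Grad}_s\,}

\begin{document}

\title{Blow-up and non-uniqueness in the dynamics of geometrically non-linear 6-parameter resultant shells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equations of motion of 6-parameter (Cosserat) shells with a positive definite quadratic strain energy. Global weak solutions exist, but we prove that in general they are neither smooth nor unique. Consider an unloaded isotropic shell, with arbitrary admissible constants, which contains a planar piece, a spherical piece, or the pole of any analytic surface of revolution. We construct $C^\infty$ initial data for which the curvature tensor blows up in finite time, while the strain tensor stays bounded. The set of singular times can be prescribed, for instance as a Cantor set, and each singularity concentrates the same explicit amount of energy. It follows that one smooth initial state can have a continuum of weak solutions, all satisfying the local energy inequality. For three-dimensional isotropic Cosserat solids we obtain blow-up from smooth data of arbitrarily small energy. The proof prescribes the singularity on the axis of symmetry and solves the equations with the radius as evolution variable.
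\end{abstract}

\noindent\textbf{Mathematics Subject Classification (MSC 2020):} 74K25, 74H35, 74H25, 35B44, 35L71.

\section{Introduction}

Thin structures which undergo large rotations are often described by two independent fields on a base surface, a position vector and a rotation tensor. This is the kinematics of the 6-parameter resultant shell theory, which goes back to the Cosserat brothers and to Reissner. Its equations are obtained by integrating the balance laws of momentum and angular momentum over the thickness. The theory covers both statics and dynamics, as presented in the books of Libai and Simmonds \cite{LS} and of Chr\'o\'scielewski, Makowski and Pietraszkiewicz \cite{CMP}, and it is used to compute large motions of shell structures \cite{LC}.

The mathematical results on the static problem are positive. B\^{\i}rsan and Neff \cite{BN} proved that minimizers exist for every coercive quadratic strain energy, extending the work of Neff \cite{Neff} on planar Cosserat shells. A model of higher order in the thickness is treated in \cite{GBLN}. Gastel and Neff \cite{GN} showed that all weak equilibria of a flat shell with a one-constant curvature energy are smooth in the interior.

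Much less is known about motions. Global weak solutions for three-dimensional isotropic Cosserat solids were constructed only recently, by Ghiba and M\^{\i}ndril\u{a} \cite{GM}. Two basic questions remain, for shells as well as for solids: do smooth motions stay smooth, and does the initial state determine the motion? The shock waves of non-linear elasticity give no hint here, because in the frame of the directors the equations are semilinear. To our knowledge, neither question has been answered.

The nearest results concern wave maps from $\R^{1+2}$ to the sphere. Their blow-up was discovered by Krieger, Schlag and Tataru \cite{KST}, Rodnianski and Sterbenz \cite{RS}, and Rapha\"el and Rodnianski \cite{RR}. Jendrej, Lawrie and Rodriguez \cite{JLR} constructed singular wave maps with prescribed radiation, and observed that these can be continued with or without the concentrated bubble. For the harmonic map heat flow, this mechanism of non-uniqueness is due to Topping \cite{Top} and to Bertsch, Dal Passo and van der Hout \cite{BDH}. These works reduce to one scalar equation, and their theorems do not apply to shells. Even with axial symmetry, the shell equations form a system with three wave speeds. The concentrating rotation enters the leading coefficients of the equations for the translation, and the translation acts back through a torque which the energy controls only in $L^1$.

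In this paper we answer both questions for shells in the negative, for all positive definite isotropic energies. Our main result, Theorem \ref{main}, gives motions with $C^\infty$ data and without loads in which a full turn of the directors collapses to a point. The turn can disappear and reappear at prescribed times, and we compute the energy exactly at every instant. From this we obtain a continuum of dissipative solutions with the same smooth data. We also answer the first question for the three-dimensional model of \cite{GM}, where blow-up occurs at arbitrarily small energy.

The proof uses neither modulation theory nor a stability property of the concentrating profile. We prescribe the size $\lambda(t)$ of the profile as a function which vanishes to infinite order at the singular times, and we solve the equations outwards from the axis. In a narrow cusp around the axis this is done by a Cauchy--Kovalevskaya argument which is uniform as $\lambda\to0$. At the edge of the cusp the solution is already so close to a smooth equilibrium that it can be continued along characteristics. The exchange of space and time is a classical device in boundary control, see e.g.\ \cite{LR}. For Cauchy problems of Fuchsian type we refer to \cite{BG}, and the analytic norm that we use is of the kind found in \cite{Caf}.

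Section \ref{s2} contains the equations of motion and the existence of weak solutions, for which we adapt the method of \cite{Sha,GM}. In Section \ref{s3} we compute the strain measures of axisymmetric motions and derive a first order system. The main theorem is stated and proved in Section \ref{s4}. Section \ref{s5} treats non-uniqueness, the usual constitutive law of homogeneous shells, and Cosserat solids.

\section{Motions of 6-parameter resultant shells}\label{s2}

Let the base surface $S^0\subset\R^3$ be smooth, compact and oriented, with position vector $\bs y^0$, local tangent basis $\bs a_\alpha=\partial_\alpha\bs y^0$, dual basis $\bs a^\alpha$ and unit normal $\bs n^0$. Repeated Greek indices are summed over $1,2$. The smooth boundary, which may be empty, consists of a closed clamped part $\partial S^0_d$ and a free part $\partial S^0_f$. A motion is a pair of fields $\bs y(t,x)\in\R^3$, $\bs Q(t,x)\in SO(3)$. As in \cite{BN}, the deformation gradient, the strain tensor and the curvature tensor are
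\begin{equation}\label{strain}
\bs F=\partial_\alpha\bs y\otimes\bs a^\alpha,\qquad
\bs E=(\bs Q^T\partial_\alpha\bs y-\bs a_\alpha)\otimes\bs a^\alpha,\qquad
\bs K=\axl(\bs Q^T\partial_\alpha\bs Q)\otimes\bs a^\alpha .
\end{equation}
The strain energy density $W(\bs E,\bs K)$ is a positive definite quadratic form with smooth coefficients. We put
\[
\bar{\bs N}=\frac{\partial W}{\partial\bs E},\quad \bar{\bs M}=\frac{\partial W}{\partial\bs K},\quad
\bs N=\bs Q\bar{\bs N},\quad \bs M=\bs Q\bar{\bs M},\quad \bs\omega=\axl(\dot{\bs Q}\bs Q^T),
\]
where a dot denotes the time derivative. Let the constants $m,j>0$ be the mass and the rotary inertia per unit area. In the absence of loads, the equations of motion are \cite{LS,CMP}
\begin{equation}\label{eom}
m\,\ddot{\bs y}=\Div\bs N,\qquad
j\,\dot{\bs\omega}=\Div\bs M+\axl(\bs N\bs F^T-\bs F\bs N^T).
\end{equation}
The last term equals $\partial_\alpha\bs y\times\bs N\bs a^\alpha$. With the outer conormal $\bs\nu$, the boundary conditions are
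\begin{equation}\label{bc}
\bs y=\bs y^0,\ \ \bs Q=\id\quad\text{on }\partial S^0_d,\qquad
\bs N\bs\nu=\bs M\bs\nu=\bs0\quad\text{on }\partial S^0_f .
\end{equation}
The total energy is
\[
\cE(t)=\int_{S^0}\mathsf e\dd S,\qquad \mathsf e=\tfrac m2|\dot{\bs y}|^2+\tfrac j2|\bs\omega|^2+W(\bs E,\bs K).
\]

We call $(\bs y,\bs Q,\dot{\bs y},\bs\omega)$ the \emph{state} of the shell, and we say that the shell is \emph{at rest} where the state is $(\bs y^0,\id,\bs0,\bs0)$. By \emph{smooth data} we mean a $C^\infty$ state which is at rest near $\partial S^0$. A \emph{classical solution} is a $C^\infty$ solution of \eqref{eom}, \eqref{bc}. It satisfies
\begin{equation}\label{balance}
\dot{\mathsf e}=\Div\bs q,\qquad \bs q=\bs N^T\dot{\bs y}+\bs M^T\bs\omega .
\end{equation}

\begin{lemma}\label{local}
There is a constant $c>0$ such that the following holds.

(i) If two classical solutions have the same state on a geodesic ball of radius $R$ at time $t_0$, then at time $t>t_0$ they agree on the concentric ball of radius $R-c(t-t_0)$.

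(ii) Smooth data which are at rest outside a given compact subset of the interior of $S^0$ have a classical solution, for a time that depends only on this subset and on a bound for their $C^4$ norm.
\end{lemma}

\begin{proof}
Let $\bs v=\bs Q^T\dot{\bs y}$, $\bs\Omega=\bs Q^T\bs\omega$, $\bs E_\alpha=\bs E\bs a_\alpha$ and $\bs K_\alpha=\bs K\bs a_\alpha$. From \eqref{strain} and \eqref{eom} we get
\begin{align*}
\dot{\bs E}_\alpha&=\partial_\alpha\bs v+\bs K_\alpha\times\bs v-\bs\Omega\times(\bs a_\alpha+\bs E_\alpha),\qquad
\dot{\bs K}_\alpha=\partial_\alpha\bs\Omega+\bs K_\alpha\times\bs\Omega,\\
m\dot{\bs v}&=\Div\bar{\bs N}+\bs K_\alpha\times\bar{\bs N}\bs a^\alpha-m\,\bs\Omega\times\bs v,\\
j\dot{\bs\Omega}&=\Div\bar{\bs M}+\bs K_\alpha\times\bar{\bs M}\bs a^\alpha+(\bs a_\alpha+\bs E_\alpha)\times\bar{\bs N}\bs a^\alpha .
\end{align*}
This system is semilinear and is symmetrized by the quadratic form $\mathsf e$. The conditions \eqref{bc} give linear boundary conditions with zero energy flux. For the variables $(\bs E,\bs K,\bs v,\bs\Omega)$, assertion (i) is therefore the energy estimate in a cone for the difference of two solutions, and (ii) is the local existence theorem for symmetric hyperbolic systems \cite{Kato}. We recover $(\bs y,\bs Q)$ by integrating $\axl(\bs Q^T\dot{\bs Q})=\bs\Omega$ and $\dot{\bs y}=\bs Q\bs v$. The relations \eqref{strain} persist, since their two sides solve the same linear ordinary differential equations in $t$.
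\end{proof}

A \emph{weak solution} on $[0,T]$ with initial state $(\bs y_0,\bs Q_0,\dot{\bs y}_0,\bs\omega_0)$ is a motion of class $L^\infty(0,T;H^1)\cap W^{1,\infty}(0,T;L^2)$ which starts at $(\bs y_0,\bs Q_0)$, is clamped on $\partial S^0_d$, and satisfies
\begin{align}
\int_0^T\!\!\!\int_{S^0}\!\big(m\dot{\bs y}\cdot\dot{\bs\zeta}-\bs N\bs a^\alpha\cdot\partial_\alpha\bs\zeta\big)+\int_{S^0}\!m\dot{\bs y}_0\cdot\bs\zeta(0)&=0,\label{w1}\\
\int_0^T\!\!\!\int_{S^0}\!\big(j\bs\omega\cdot\dot{\bs\zeta}-\bs M\bs a^\alpha\cdot\partial_\alpha\bs\zeta+(\partial_\alpha\bs y\times\bs N\bs a^\alpha)\cdot\bs\zeta\big)+\int_{S^0}\!j\bs\omega_0\cdot\bs\zeta(0)&=0\label{w2}
\end{align}
for all smooth $\bs\zeta$ that vanish near $t=T$ and near $\partial S^0_d$.

The next statement is the dynamic counterpart of the existence theorem in \cite{BN}, and it allows any anisotropy. The penalization in its proof is due to Shatah \cite{Sha}, and the treatment of the torque is that of \cite{GM}.

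\begin{proposition}\label{exist}
All smooth data have a weak solution which is defined for all $t\ge0$ and satisfies $\cE(t)\le\cE(0)$ for almost every $t$.
\end{proposition}

\begin{proof}
Let $\bs Q$ range over $\R^{3\times3}$, and use the skew-symmetric part of $\bs Q^T\partial_\alpha\bs Q$ in \eqref{strain}. For $U=(\bs y,\bs Q)$ consider the Lagrangian
\[
\int_{S^0}\Big(\tfrac m2|\dot{\bs y}|^2+\tfrac j4|\dot{\bs Q}|^2-W-n\,|\bs Q^T\bs Q-\id|^2\Big)\dd S-\tfrac\epsilon2\|U\|_{H^3}^2
\]
on the clamped fields of class $H^3$. Its Galerkin approximations conserve an energy which is at most $\cE(0)+C\epsilon$. On bounded time intervals they are thus bounded in $L^\infty(H^3)\cap W^{1,\infty}(L^2)$, uniformly in $n$, and relatively compact in $C^0(H^2\cap C^1)$. Their limit is a global weak solution of the Euler--Lagrange equations.

We test these equations with $(\bs\zeta,\bs0)$ and with $\bs\zeta\times U$, where the cross product acts on $\bs y$ and on each column of $\bs Q$. The penalty term contributes to neither identity. By skew-symmetry, the second identity contains no product of two time derivatives of $U$ and no product of two third derivatives. Hence we can let $n\to\infty$. In the limit $\bs Q^T\bs Q=\id$, and $\det\bs Q=1$ by continuity in time. We obtain \eqref{w1} up to an error $O(\epsilon^{1/2})$, and
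\begin{equation}\label{total}
\int_0^T\!\!\!\int_{S^0}\!\Big(\bs L\cdot\dot{\bs\zeta}-(\bs M\bs a^\alpha+\bs y\times\bs N\bs a^\alpha)\cdot\partial_\alpha\bs\zeta\Big)+\int_{S^0}\!\bs L_0\cdot\bs\zeta(0)=\epsilon\int_0^T\!(U,\bs\zeta\times U)_{H^3},
\end{equation}
where $\bs L=j\bs\omega+\bs y\times m\dot{\bs y}$ and $\bs L_0$ is its value for the data.

Now the coercivity of $W$ bounds $U$ in $L^\infty(H^1)$, uniformly in $\epsilon$. The right-hand side of \eqref{total} tends to zero with $\epsilon$, because
\[
\epsilon\,|(U,\bs\zeta\times U)_{H^3}|\le C\epsilon\|U\|_{H^3}\|U\|_{H^2}\le C\epsilon\|U\|_{H^3}^{3/2}\|U\|_{H^1}^{1/2}\le C\epsilon^{1/4}.
\]
Along a subsequence, $U$ converges strongly in every $L^p$ with $p<\infty$, and its first derivatives converge weakly in $L^2$. All terms on the left of \eqref{w1} and \eqref{total} are affine in these derivatives, with coefficients polynomial in $U$, so they pass to the limit. By density we may use $\bs\zeta\times\bs y$ as a test function in \eqref{w1}. Subtracting the result from the limit of \eqref{total} gives \eqref{w2}. The energy inequality follows from the weak convergence of $\dot{\bs y},\bs\omega,\bs E,\bs K$ and the convexity of $\mathsf e$.
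\end{proof}

\section{Strain measures and equations of axisymmetric motions}\label{s3}

From now on we make two assumptions. First, the energy has the isotropic form \cite{EP,BN}
\begin{equation}\label{iso}
\begin{aligned}
2W={}&\alpha_1(\tr\bs E_\parallel)^2+\alpha_2\tr(\bs E_\parallel^2)+\alpha_3|\bs E_\parallel|^2+\alpha_4|\bs E^T\bs n^0|^2\\
&+\beta_1(\tr\bs K_\parallel)^2+\beta_2\tr(\bs K_\parallel^2)+\beta_3|\bs K_\parallel|^2+\beta_4|\bs K^T\bs n^0|^2 ,
\end{aligned}
\end{equation}
where $\bs E_\parallel=(\id-\bs n^0\otimes\bs n^0)\bs E$, and likewise for $\bs K$. The eight constants are subject only to positive definiteness, that is,
\begin{equation}\label{pos}
2\alpha_1+\alpha_2+\alpha_3>0,\ \ \alpha_3>|\alpha_2|,\ \ \alpha_4>0,\qquad
2\beta_1+\beta_2+\beta_3>0,\ \ \beta_3>|\beta_2|,\ \ \beta_4>0 .
\end{equation}
In particular $\alpha_0:=\alpha_1+\alpha_2+\alpha_3>0$. Second, we assume:
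\begin{itemize}
\item[(H)] Near some interior point $x_0$, the surface $S^0$ is a real-analytic surface of revolution about its normal $\bs e_3$ at $x_0$.
\end{itemize}

Let $r$ be the arc length on the meridians, measured from $x_0$, and let $\{\bs e_r,\bs e_\theta,\bs e_3\}$ be the cylindrical basis. A prime denotes $\partial_r$, or the derivative of a function of one variable. The distance $\rho(r)$ from the axis and the slope angle $\psi^0(r)$ of the meridian are odd analytic functions, and $\rho'=\cos\psi^0$. We consider motions of the form
\begin{equation}\label{ansatz}
\bs y=\bs y^0+u(t,r)\,\bs e_r+w(t,r)\,\bs e_3,\qquad
\bs Q=\text{rotation by the angle }\phi(t,r)\text{ about }-\bs e_\theta .
\end{equation}
With $\psi=\psi^0+\phi$, the directors in the meridian plane are
\[
\bs d_1=\cos\psi\,\bs e_r+\sin\psi\,\bs e_3=\bs Q\bs d_1^0,\qquad
\bs d_3=-\sin\psi\,\bs e_r+\cos\psi\,\bs e_3=\bs Q\bs n^0,
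\]
where $\bs d_1^0=\partial_r\bs y^0$. Define the strains $\ve_i$, the velocities $p,q$ and the functions $k,l$ by
\begin{equation}\label{comp}
\begin{gathered}
\bs y'=(1+\ve_1)\bs d_1+\ve_3\bs d_3,\qquad \dot{\bs y}=p\,\bs d_1+q\,\bs d_3,\qquad \ve_2=u/\rho,\\
k=\sin\psi-\sin\psi^0,\qquad l=\cos\psi-\cos\psi^0 .
\end{gathered}
\end{equation}
Since $\axl(\bs Q^T\partial_\theta\bs Q)=\bs Q^T\bs e_3-\bs e_3=k\,\bs d^0_1+l\,\bs n^0$, the measures \eqref{strain} are
\[
\bs E=(\ve_1\bs d_1^0+\ve_3\bs n^0)\otimes\bs d^0_1+\ve_2\,\bs e_\theta\otimes\bs e_\theta,\qquad
\bs K=-\phi'\bs e_\theta\otimes\bs d^0_1+\rho^{-1}(k\,\bs d_1^0+l\,\bs n^0)\otimes\bs e_\theta .
\]
By \eqref{iso}, the stress resultants and stress couples are
\begin{gather*}
\bs N=(N_1\bs d_1+N_3\bs d_3)\otimes\bs d_1^0+N_2\,\bs e_\theta\otimes\bs e_\theta,\qquad
\bs M=-M_1\bs e_\theta\otimes\bs d_1^0+(M_2\bs d_1+M_3\bs d_3)\otimes\bs e_\theta,\\
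N_1=\alpha_0\ve_1+\alpha_1\ve_2,\qquad N_2=\alpha_0\ve_2+\alpha_1\ve_1,\qquad N_3=\alpha_4\ve_3,\\
M_1=\beta_3\phi'-\beta_2k/\rho,\qquad M_2=\beta_3k/\rho-\beta_2\phi',\qquad M_3=\beta_4l/\rho .
\end{gather*}
We have $\bs\omega=-\dot\phi\,\bs e_\theta$ and $\rho\,\Div(\bs b_1\otimes\bs d_1^0+\bs b_2\otimes\bs e_\theta)=(\rho\bs b_1)'+\partial_\theta\bs b_2$. Thus, for $r>0$, all six equations \eqref{eom} hold if and only if
\begin{equation}\label{axi}
\begin{aligned}
m\rho\,\ddot{\bs y}&=(\rho N_1\bs d_1+\rho N_3\bs d_3)'-N_2\,\bs e_r,\\
j\rho\,\ddot\phi&=(\rho M_1)'-M_2\cos\psi+M_3\sin\psi+\rho\big((1+\ve_1)N_3-\ve_3N_1\big).
\end{aligned}
\end{equation}

\subsection{A first order system in the radial variable}

We take as unknown
\begin{equation}\label{X}
X=(X_1,\dots,X_8)=(\phi,\ \rho\phi',\ \rho\dot\phi,\ u,\ \rho N_1,\ \rho N_3,\ \rho p,\ \rho q).
\end{equation}
The quantities $\rho\ve_1$, $\rho\ve_3$, $\rho N_2$ and $\rho\psi'$ are then given by
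\[
\hat\ve_1=\frac{X_5-\alpha_1X_4}{\alpha_0},\qquad \hat\ve_3=\frac{X_6}{\alpha_4},\qquad
\hat N_2=\alpha_0X_4+\alpha_1\hat\ve_1,\qquad \Psi=X_2+\rho\,(\psi^0)' ,
\]
and we obtain
\begin{equation}\label{eight}
\begin{aligned}
\rho X_1'&=X_2,\\
\beta_3\,\rho X_2'&=j\rho\dot X_3+\beta_3k\cos\psi-\beta_4l\sin\psi+\beta_2\rho\,(\psi^0)'l-(\rho+\hat\ve_1)X_6+\hat\ve_3X_5,\\
\rho X_3'&=\rho\dot X_2+\rho'X_3,\\
\rho X_4'&=\rho\,l+\hat\ve_1\cos\psi-\hat\ve_3\sin\psi,\\
\rho X_5'&=m\rho\dot X_7-mX_3X_8+\Psi X_6+\hat N_2\cos\psi,\\
\rho X_6'&=m\rho\dot X_8+mX_3X_7-\Psi X_5-\hat N_2\sin\psi,\\
\rho X_7'&=\rho\,\partial_t\hat\ve_1+\rho'X_7+\Psi X_8-X_3\hat\ve_3,\\
\rho X_8'&=\rho\,\partial_t\hat\ve_3+\rho'X_8-\Psi X_7+X_3(\rho+\hat\ve_1).
\end{aligned}
\end{equation}
Lines 2, 5 and 6 are the balance laws \eqref{axi}. Line 4 is the $\bs e_r$-component of the formula for $\bs y'$ in \eqref{comp}. Line 3 expresses $\partial_r\dot\phi=\partial_t\phi'$, and lines 7 and 8 express $\partial_r\dot{\bs y}=\partial_t\bs y'$. We need the converse implication.

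\begin{lemma}\label{recover}
Let $X$ be a smooth real solution of \eqref{eight} on $\R\times(0,r_0)$ such that
\[
|X_4|+|X_5|+|X_6|\le Cr,\qquad |X_7|+|X_8|\le Cr^{3/2},\qquad \lim_{r\to0}\big(X_3/\rho-\dot X_1\big)=0\ \text{ for every }t.
\]
Then $X$ is given by \eqref{X} for a solution $(u,w,\phi)$ of \eqref{axi}. The functions $u,w$ are Lipschitz continuous and vanish at $r=0$, and $\bs E$, $\dot{\bs y}$ are bounded.
\end{lemma}

\begin{proof}
Put $\phi=X_1$. By lines 1 and 3, $X_3/\rho-\dot\phi$ does not depend on $r$, so it is zero. Define $\ve_1,\ve_3,p,q$ from $X$; these functions are bounded. For fixed $\theta$, lines 7 and 8 say that
\[
\partial_r(p\,\bs d_1+q\,\bs d_3)=\partial_t\big((1+\ve_1)\bs d_1+\ve_3\bs d_3\big).
\]
Hence there is a Lipschitz map $\bs y(t,r)$ into the meridian plane with the derivatives \eqref{comp}. As $\dot{\bs y}=O(r^{1/2})$, the point $\bs y(t,0)$ is constant, and we take it to be $x_0$. Line 4 gives $u'=X_4'$, and so $u=X_4$. Now lines 2, 5 and 6 are \eqref{axi}.
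\end{proof}

After division of line 2 by $\beta_3$ and multiplication of all lines by $r/\rho$, the system reads
\begin{equation}\label{sys}
r(\partial_r-B\partial_t)X=f(r,X),\qquad
BX=\big(0,\ \tfrac j{\beta_3}X_3,\ X_2,\ 0,\ mX_7,\ mX_8,\ \hat\ve_1,\ \hat\ve_3\big).
\end{equation}
The matrix $A=D_Xf(0,0)$ is given by $AX=(X_2,X_1,X_3,\hat\ve_1,\hat N_2,0,X_7,X_8)$. We record four properties.
\begin{itemize}
\item[(P1)] The function $f$ is holomorphic for small $|r|$ and all $X\in\mathbb C^8$, and real for real arguments. It is $2\pi$-periodic in $X_1$, and $f(r,0)=0$.
\item[(P2)] The matrices $A$ and $B$ are diagonalizable over $\R$, and the eigenvalues of $A$ lie in $\{-1,0,1\}$.
\item[(P3)] For $P=\mathrm{diag}(-1,-1,1,-1,-1,1,1,-1)$ we have $PB=-BP$ and $f(-r,PX)=Pf(r,X)$.
\item[(P4)] The map $f(r,\cdot)$ preserves the subspace $\mathcal S=\{X_3=X_7=X_8=0\}$. If $\xi\in\mathcal S$ and $A\xi=\xi$, then $P\xi=-\xi$.
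\end{itemize}
For (P2), note that $B$ splits into blocks with the indices $\{1\}$, $\{2,3\}$, $\{4,5,7\}$, $\{6,8\}$, each with simple real eigenvalues. The block of $A$ with the indices $\{4,5\}$ has trace $0$ and determinant $-1$. The other assertions are read off from \eqref{eight}.

\subsection{The concentrating profile}

Let
\[
g(\phi)=2\sin\tfrac\phi2\,\Big(\cos^2\tfrac\phi2+\tfrac{\beta_4}{\beta_3}\sin^2\tfrac\phi2\Big)^{1/2},
\quad\text{so that}\quad \beta_3g^2=\beta_3\sin^2\phi+\beta_4(1-\cos\phi)^2 .
\]
This function is odd and real-analytic. It is positive on $(0,2\pi)$, with $g'(0)=1$ and $g(2\pi-\phi)=g(\phi)$. Define $\Phi$ by $z=\Phi\exp\int_0^\Phi\big(1/g(\phi)-1/\phi\big)\dd\phi$. Then $\Phi$ is analytic on $[0,\infty)$, increases from $0$ to $2\pi$, and
\[
z\,\Phi'(z)=g(\Phi(z)),\qquad \Phi'(0)=1 .
\]
The function $2\pi-\Phi(1/z)$ solves the same differential equation, so it is a dilate of $\Phi$. Thus $\Phi$ is analytic also at infinity. Consequently it is holomorphic and bounded on
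\[
\Sigma_\vartheta=\{|z|<\vartheta\}\cup\{z\ne0:\ |\arg z|<\vartheta\}
\]
for some small $\vartheta>0$. We set
\[
\Theta=(\Phi,z\Phi',0,\dots,0),\quad \Theta_\infty=(2\pi,0,\dots,0),\quad A_\Theta(z)=D_Xf(0,\Theta(z)),\quad b(z)=\frac{|z|}{1+|z|^2}.
\]
At $r=0$ and $X=\Theta$ we have $f=(\Theta_2,(gg')(\Phi),0,\dots,0)$ and $\partial f/\partial X_3=(0,0,1,0,\dots,0)$. This gives the fifth property.
\begin{itemize}
\item[(P5)] On $\Sigma_\vartheta$ we have $|\Theta|\le C|z|$, $|\Theta-\Theta_\infty|\le C/|z|$, and
\[
z\Theta'=f(0,\Theta),\qquad B\Theta=(0,0,\Theta_2,0,\dots,0),\qquad A_\Theta B\Theta=B\Theta .
\]
\end{itemize}
By (P1) and (P5),
\begin{equation}\label{decay}
|A_\Theta-A|+|\partial_rf(0,\Theta)|+|z\Theta'|+|B\Theta|\le C\,b(z)\qquad\text{on }\Sigma_\vartheta .
\end{equation}

\section{Formation of singularities}\label{s4}

The energy carried by the profile will turn out to be
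\begin{equation}\label{Estar}
\cE_*=2\pi\beta_3\int_0^{2\pi}g(\phi)\dd\phi=16\pi\int_0^1\sqrt{\beta_3^2s^2+\beta_3\beta_4(1-s^2)}\dd s .
\end{equation}

\subsection{Main result: Blow-up at prescribed times}

\begin{theorem}\label{main}
Assume \eqref{iso}, \eqref{pos} and (H), and let $m,j>0$. For every $\eta>0$ there is $T\in(0,\eta)$ with the following property. For every non-empty compact set $\cC\subset(0,T)$, the problem \eqref{eom}, \eqref{bc} has a weak solution on $[0,T]$ such that:
\begin{itemize}
\item[(a)] The solution is of class $C^\infty$ outside $\partial\cC\times\{x_0\}$, and it is at rest outside the geodesic disc of radius $\eta$ about $x_0$. In particular, it has smooth data.
\item[(b)] The fields $\bs E$ and $\dot{\bs y}$ are bounded, whereas
\[
|\bs K(t,x_0)|\ge\exp\big(1/\dist(t,\cC)\big)\qquad\text{for all }t\in[0,T]\setminus\cC .
\]
\item[(c)] We have $\cE(0)\le\cE_*+\eta$, and
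\[
\cE(t)=\cE(0)\quad\text{for }t\notin\cC,\qquad \cE(t)=\cE(0)-\cE_*\quad\text{for }t\in\cC .
\]
\item[(d)] For every $\tau\in\cC$, the state at time $\tau$ extends smoothly to $x_0$, and the classical solution with these data exists on $[\tau,T]$.
\end{itemize}
\end{theorem}

\begin{remark}
By Lemma \ref{local}, this solution is the unique classical solution until the time $\min\cC$, and by (b) it blows up at that time. Hypothesis (H) holds for every shell that contains a planar or spherical piece, however small. No relation between the wave speeds is required.
\end{remark}

\subsection{Solving the equations from the axis}

Let $\cO\subset(-\delta,\delta)$ be open. On each component $(t_-,t_+)$ of $\cO$ we define
\[
d(t)=\Big(\frac1{t-t_-}+\frac1{t_+-t}\Big)^{-1},\qquad \lambda(t)=e^{-1/d(t)} .
\]
For $t\notin\cO$ we put $d=\lambda=0$ and read $\Theta(r/\lambda)$ as $\Theta_\infty$. Then $d\le\dist(\cdot,\R\setminus\cO)\le\delta$, and $d$ has Lipschitz constant $1$ on $\R$. On each component, $d$ is a quadratic polynomial with $|\ddot d|\le1/d$.

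In what follows all constants are independent of $\cO$. A smooth function on a strip $\R\times(0,r_0)$ is called \emph{flat} if it is $O(r^n)$ for every $n$, uniformly in $t$, and the same holds for each of its derivatives.

\begin{proposition}\label{radial}
Assume (P1)--(P5). There are $\delta,r_0>0$ and an analytic function $\bar X(r)$, with $\bar X(0)=0$ and $\bar X(-r)=P\bar X(r)$, such that for every open set $\cO\subset(-\delta,\delta)$ the system \eqref{sys} has a smooth real solution $X$ on $\R\times(0,r_0)$ with these properties.
\begin{itemize}
\item[(i)] Near $\cO\times\{0\}$ the solution extends analytically, with $X(t,-r)=PX(t,r)$ and $X=r\,\Theta'(0)/\lambda(t)+O(r^2)$.
\item[(ii)] For $r>2d(t)^4$ we have $X=\Theta_\infty+\bar X+Z$, where $Z$ is flat.
\item[(iii)] On the whole strip,
\[
|X_i-\Theta_i(r/\lambda)|\le Cr\quad(i\ne3),\qquad |X_3|\le Cr^{3/4},\qquad |X_7|+|X_8|\le Cr^{3/2}.
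\]
\end{itemize}
\end{proposition}

\begin{proof}
We begin with a uniqueness observation. If $\sum_{n\ge1}c_n(t)r^n$ is an analytic solution of \eqref{sys}, then for $n\ge2$ the vector $(n-A)c_n-B\dot c_{n-1}$ is a real polynomial in $c_1,\dots,c_{n-1}$. By (P2), the solution is determined by $c_1$. It is real if $c_1$ is real. If $Pc_1=-c_1$, it satisfies $X(t,-r)=PX(t,r)$, because by (P3) the function $PX(t,-r)$ is a solution with the same first coefficient.

\medskip\noindent\emph{Step 1: A corrector and a regular equilibrium.}
We solve
\begin{equation}\label{corr}
z\Xi'+\Xi=A_\Theta\Xi+\partial_rf(0,\Theta),\qquad \Xi(0)=0,
\end{equation}
on the star-shaped domain $\Sigma_\vartheta$, in the integral form
\[
\Xi(z)=\int_0^1\sigma^{1-A}h(\sigma z)\frac{\dd\sigma}\sigma,\qquad h=(A_\Theta-A)\Xi+\partial_rf(0,\Theta).
\]
Here $|\sigma^{1-A}|\le C$ by (P2), and $\int_0^\infty b(s)\dd s/s<\infty$. In view of \eqref{decay}, the successive approximations for this Volterra equation converge uniformly. So $\Xi$ is holomorphic and bounded, and $|h|\le Cb$. By (P4), $\Xi$ takes values in $\mathcal S$.

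Let $\Pi$ be the spectral projection of $A$ for the eigenvalue $1$, and let $\xi=\Pi\int_0^\infty h(s)\dd s/s$. Then $\xi$ is real, $\xi\in\mathcal S$ and $A\xi=\xi$. Cauchy's theorem gives $|\Pi\,\Xi(z)-\xi|\le C/|z|$. Moreover $|(1-\Pi)\Xi(z)|\le C\int_0^1b(\sigma z)\dd\sigma\le C|z|^{-1}\log(1+|z|^2)$. Hence
\begin{equation}\label{xi}
|\Xi(z)-\xi|\le C(1+|z|)^{-1/2}.
\end{equation}

Next we define $\bar X$ by
\[
\bar X(r)=r\xi+\int_0^1\sigma^{-A}\big[f(\sigma r,\bar X(\sigma r))-A\bar X(\sigma r)\big]\frac{\dd\sigma}\sigma .
\]
We have $|\sigma^{-A}|\le C/\sigma$. For $X=O(r)$, the function $f(r,X)-AX$ is $O(r^2)$ and has Lipschitz constant $O(r)$ in $X$. On a small disc, the right-hand side is therefore a contraction of the set of holomorphic $\mathcal S$-valued functions with $|\bar X-r\xi|\le|r|^{3/2}$, in the corresponding weighted norm. Its fixed point is a time-independent solution of \eqref{sys}. It is real and has the stated parity, by (P4) and the observation above. We write $\bar X=r\bar Y$, so that $\bar Y=\xi+O(r)$.

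\medskip\noindent\emph{Step 2: An approximate solution.}
Fix $t_0\in\cO$ and put $d_0=d(t_0)$, $\lambda_0=\lambda(t_0)$, $\ell=d_0^3$. We let $t$ and $r$ be complex, with
\[
|t-t_0|<3\ell,\qquad r\in\Gamma=\{r\in\lambda_0\Sigma_{\vartheta/2}:\ |r|<\ell\}.
\]
If $\delta$ is small, then $\mu=\dot\lambda/\lambda=(t-t_-)^{-2}-(t_+-t)^{-2}$ satisfies $|\mu|\le8d_0^{-2}$. It follows that $|\log(\lambda/\lambda_0)|\le24d_0$ and that $z=r/\lambda(t)$ lies in $\Sigma_\vartheta$. Define
\begin{equation}\label{Xa}
X^a=\Theta(z)+rV+\bar X(r),\qquad V=\Xi(z)-\xi-\mu B\Theta(z).
\end{equation}
From \eqref{decay} and \eqref{xi} we get
\begin{equation}\label{near}
|V|\le Cd_0^{-2}(1+|z|)^{-1/2},\qquad |X^a-\Theta(r/\lambda_0)|\le Cd_0 .
\end{equation}

We compute the residual $\mathcal R=r(\partial_r-B\partial_t)X^a-f(r,X^a)$. By \eqref{corr}, (P5) and $A\xi=\xi$,
\[
\partial_r(rV)=A_\Theta V+(A_\Theta-A)\xi+\partial_rf(0,\Theta)-\mu Bz\Theta' .
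\]
The last term cancels against $-B\partial_t[\Theta(z)]=\mu Bz\Theta'$. Taylor's formula reads
\[
f(r,H+rY)=f(0,H)+r\,\partial_rf(0,H)+r\,D_Xf(0,H)Y+r^2G(r,H,Y),
\]
where
\[
G(r,H,Y)=\int_0^1(1-\sigma)\,D^2f(\sigma r,H+\sigma rY)\big[(1,Y),(1,Y)\big]\dd\sigma .
\]
We apply it to $f(r,X^a)$ and to $r\bar X'=f(r,\Theta_\infty+r\bar Y)$, and find
\[
\mathcal R=r(A_\Theta-A)(\xi-\bar Y)-r^2B\,\partial_tV+r^2\big[G(r,\Theta_\infty,\bar Y)-G(r,\Theta,\bar Y+V)\big].
\]
As long as $H$ and $rY$ are bounded, the first derivatives of $G$ in $H$ and $Y$ are $O(1+|Y|^2)$, which here is $O(d_0^{-4})$. Using \eqref{decay}, \eqref{near} and Cauchy's estimate for $\partial_tV$, we conclude that
\begin{equation}\label{res}
|\mathcal R|\le C\ell^{-2}|r|^2(1+|z|)^{-1/2}\le C\ell^{-2}\lambda_0^{1/2}|r|^{3/2}\qquad\text{for }|t-t_0|<2\ell,\ r\in\Gamma .
\end{equation}
The exponent $3/2$ exceeds every eigenvalue of $A$, and the factor $\lambda_0^{1/2}$ is smaller than every power of $d_0$. The next two steps rest on these two facts.

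\medskip\noindent\emph{Step 3: An exact solution near the axis.}
Let $A_0(r)=A_\Theta(r/\lambda_0)$. For $0<\sigma\le1$, let $\mathcal T(r,\sigma)$ be the transition matrix of $rZ'=A_0Z$ from the point $\sigma r$ to the point $r$. By \eqref{decay}, the integral of $|A_0-A|\,|\mathrm dr|/|r|$ along any ray in $\Gamma$ is bounded independently of $\lambda_0$. Since $|\sigma^{-A}|\le C/\sigma$, Gronwall's inequality gives $|\mathcal T(r,\sigma)|\le C/\sigma$. For holomorphic $h=O(|r|^{3/2})$, the function
\[
\mathcal Ih(t,r)=\int_0^1\mathcal T(r,\sigma)\,h(t,\sigma r)\frac{\dd\sigma}\sigma
\]
is thus holomorphic and solves $r\partial_rZ=A_0Z+h$. The operator $\mathcal I$ commutes with $\partial_t$.

For a constant $\kappa\in(0,1)$, to be chosen below, put
\[
\Delta(t,r)=1-\frac{|t-t_0|}\ell-\frac{|r|}{\kappa\ell},\qquad \mathcal D=\{(t,r):\ r\in\Gamma,\ \Delta>0\}.
\]
We work in the Banach space of holomorphic functions on $\mathcal D$ with the norm
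\[
\|Z\|=\sup_{\mathcal D}|r|^{-3/2}\big(|Z|+\ell\Delta^{1/2}|\partial_tZ|\big).
\]
Since $\Delta(t,\sigma r)\ge\Delta(t,r)$ and $\int_0^1\sigma^{-1/2}\dd\sigma=2$, we have $\|\mathcal Ih\|\le C\|h\|$. Cauchy's estimate on a disc of radius $\ell\Delta/2$ gives $|\partial_t^2Z|\le3\ell^{-2}\Delta^{-3/2}|r|^{3/2}\|Z\|$. Furthermore,
\[
\int_0^1|r|\,\Delta(t,\sigma r)^{-1/2}\dd\sigma\le2\kappa\ell,\qquad
\int_0^1|r|\,\Delta(t,\sigma r)^{-3/2}\dd\sigma\le2\kappa\ell\,\Delta(t,r)^{-1/2}.
\]
Together these bounds give $\|\mathcal I(rB\partial_tZ)\|\le C\kappa\|Z\|$, with $C$ independent of $\kappa$. We fix $\kappa$ so that $C\kappa\le1/4$.

The function $X^a+Z$ solves \eqref{sys} if
\begin{equation}\label{fix}
Z=\mathcal I\big(rB\partial_tZ+\mathcal N(Z)-\mathcal R\big),\qquad \mathcal N(Z)=f(r,X^a+Z)-f(r,X^a)-A_0Z .
\end{equation}
For $Z,\tilde Z$ in the unit ball we have $\mathcal N(Z)-\mathcal N(\tilde Z)=\mathcal H\,(Z-\tilde Z)$, where
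\[
\mathcal H=\int_0^1D_Xf\big(r,X^a+\sigma Z+(1-\sigma)\tilde Z\big)\dd\sigma-A_0 .
\]
By \eqref{near} and Cauchy's estimate, $\ell|\partial_tX^a|\le Cd_0$. Hence $|\mathcal H|+\ell\Delta^{1/2}|\partial_t\mathcal H|\le Cd_0$, and $\mathcal N$ has Lipschitz constant $Cd_0$ on the unit ball. Also $\|\mathcal R\|\le C\ell^{-2}\lambda_0^{1/2}$ by \eqref{res}. For small $\delta$, the contraction principle yields a solution of \eqref{fix} with
\begin{equation}\label{Zest}
\|Z\|\le C\ell^{-2}\lambda_0^{1/2}\le1 .
\end{equation}

Put $X^{\rm in}=X^a+Z$. Its Taylor series in $r$ begins with $r\,\Theta'(0)/\lambda(t)$. By the uniqueness observation and analytic continuation in $r$, the solutions obtained for different $t_0$ agree at common real points with $r\ge0$. They are real and have the parity stated in (i). For small $\delta$ we have thus defined one analytic solution $X^{\rm in}$ on a neighborhood of $\{t\in\cO,\ 0\le r\le2d(t)^4\}$.

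Let $X^\infty=\Theta_\infty+\bar X$. If $d_0^4/2\le r\le2d_0^4$, then $\mathcal D$ contains a polydisc about $(t_0,r)$ whose radius is a fixed multiple of $d_0^4$. On this polydisc, \eqref{Xa}, \eqref{near} and \eqref{Zest} give $|X^{\rm in}-X^\infty|\le Cd_0^{-6}\lambda_0^{1/2}$. By Cauchy's estimate, for every multi-index $\gamma$ and every $n$,
\begin{equation}\label{edge}
|\partial_{t,r}^\gamma(X^{\rm in}-X^\infty)|\le C_{\gamma,n}\,r^n\qquad\text{for }\tfrac12d(t)^4\le r\le2d(t)^4 .
\end{equation}

\medskip\noindent\emph{Step 4: Continuation away from the axis.}
Let $\chi$ be smooth, with $\chi=1$ on $(-\infty,1]$ and $\chi=0$ on $[2,\infty)$. For $t\in\cO$ define
\begin{align*}
X^b&=X^\infty+\chi(r/d^4)\,(X^{\rm in}-X^\infty),\\
X^c&=X^\infty+\big[\chi(r/d^4)-\chi(2r/d^4)\big](X^{\rm in}-X^\infty),
\end{align*}
and let $X^b=X^c=X^\infty$ for $t\notin\cO$. As $d$ is continuous, both functions equal $X^\infty$ near any point with $t\notin\cO$ and $r>0$. So they are smooth for $r>0$, and they agree for $r\ge d^4$. The derivatives of the cut-off functions grow only like powers of $1/d$. By \eqref{edge}, both $X^c-X^\infty$ and
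\[
\mathcal R^b=r(\partial_r-B\partial_t)X^b-f(r,X^b)
\]
are therefore flat. Moreover, $\mathcal R^b=0$ for $r\le d^4$.

Write $B=\sum_ib_i\Pi_i$ with real eigenvalues $b_i$ and spectral projections $\Pi_i$. For flat $h$, the equation $r(\partial_r-B\partial_t)Z=h$ has the flat solution
\[
\mathcal Jh(t,r)=\sum_i\int_0^r\Pi_i\,h\big(t+b_i(r-s),s\big)\frac{\dd s}s .
\]
The operator $\mathcal J$ commutes with $\partial_t$. In the norms $|h|_n=\sup_{\R\times(0,r_0)}r^{-n}|h|$ it satisfies $|\mathcal Jh|_n\le C_1n^{-1}|h|_n$ for $n\ge1$. Consider the iteration
\[
Z_0=0,\qquad Z_{\nu+1}=\mathcal J\big[f(r,X^c+Z_\nu)-f(r,X^c)-\mathcal R^b\big].
\]
Let $L$ bound $D_Xf$ within distance $1$ of the values of $X^c$, and fix an integer $n_0>2C_1L$. Since $|\mathcal R^b|_{n_0}\le r_0|\mathcal R^b|_{n_0+1}$, we can choose $r_0<1$ so that $C_1|\mathcal R^b|_{n_0}\le1/2$. Then $|Z_\nu|_{n_0}\le1$, and the iterates converge in this norm to a function $Z$.

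Each $Z_\nu$ is flat. Induction on $i\ge0$ and the chain rule give, for every $n\ge n_0$,
\[
|\partial_t^iZ_{\nu+1}|_n\le\tfrac12|\partial_t^iZ_\nu|_n+C_{i,n}.
\]
Indeed, apart from $D_Xf\,\partial_t^iZ_\nu$ and $\partial_t^i\mathcal R^b$, the differentiated bracket is bounded by a constant times $\sum_{i'<i}|\partial_t^{i'}Z_\nu|$. Hence all these norms are bounded in $\nu$. The limit $Z$ is thus smooth in $t$, with $|\partial_t^iZ|_n<\infty$ for all $i$ and $n$. Its differential equation gives the same bounds for the derivatives in $r$. So $Z$ is flat.

We take $\delta$ so small that $4\delta^3\max_i|b_i|\le1$. The function $d^4$ has Lipschitz constant $4\delta^3$. Therefore $0<s\le r\le d(t)^4$ implies $s\le d(t+b_i(r-s))^4$. By induction, every $Z_\nu$ vanishes for $r\le d^4$, and so does $Z$. We may thus replace $X^c$ by $X^b$ in the equation for $Z$. It follows that $X=X^b+Z$ solves \eqref{sys} and satisfies (i) and (ii).

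It remains to check (iii). For $r\ge d^4$, the function $X-X^\infty$ is $O(r^2)$, while $\bar X$ is $O(r)$ and lies in $\mathcal S$, and $|\Theta(r/\lambda)-\Theta_\infty|\le C\lambda/r\le Cr$. For $r\le d^4$, we have by \eqref{Xa} and \eqref{Zest}
\[
X-\Theta(z)=\big[r(\Xi-\xi)+\bar X\big]-r\mu B\Theta+O(r^{3/2}).
\]
The bracket is $O(r)$ and lies in $\mathcal S$. The vector $r\mu B\Theta$ has only a third component, and its size is at most $Crd^{-2}z^{-1/4}=Cd^{-2}\lambda^{1/4}r^{3/4}\le Cr^{3/4}$. This proves (iii).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

We will first choose $r_1<\min(r_0,\eta)/7$ small, and then $T<\min(\delta,\eta)$ small. Neither choice depends on $\cC$. We apply Proposition \ref{radial} with $\cO=(-\delta,\delta)\setminus\cC$, and note that $d(t)\le\dist(t,\cC)\le T$ on $[0,T]$.

\medskip\noindent\emph{The motion near $x_0$.}
For each fixed $t$ we have $X_3=O(r^2)$ and $\dot X_1=O(r)$. This follows from (i) if $t\in\cO$, and from (ii) and the parity of $\bar X$ otherwise. In view of (iii), Lemma \ref{recover} gives a motion \eqref{ansatz} which solves \eqref{eom} for $0<r<r_0$ and has bounded $\bs E$ and $\dot{\bs y}$.

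For $t\in\cO$, the parity in (i) shows that $\phi$, $u$ and $w'=k+\ve_1\sin\psi+\ve_3\cos\psi$ are odd in $r$. Hence $\phi\,\bs e_\theta$, $u\,\bs e_r$ and $w$ are smooth functions of $t$ and of the coordinates $(r\cos\theta,r\sin\theta)$, and the motion is smooth at $(t,x_0)$. Also $\phi'(t,0)=1/\lambda(t)$, so that
\[
|\bs K(t,x_0)|=\sqrt2\,e^{1/d(t)} .
\]
This proves (b).

For $t\in\cC$, the function $X-\Theta_\infty$ is the sum of $\bar X$ and a flat function. The same parity argument now applies to $\phi-2\pi$, $u$, $w$ and to the velocities. It shows that the motion is smooth at $(t,x_0)$ for $t$ in the interior of $\cC$. It also shows that the state at any time $t\in\cC$ extends smoothly to $x_0$, with bounds on all derivatives that are independent of $t$ and $\cC$.

\medskip\noindent\emph{Extension to the whole shell.}
Assume $2T^4<r_1$ and $e^{-1/T}\le r_1^2$. Take a cut-off function of $r/r_1$ which equals $1$ for $2r_1\le r\le4r_1$ and is supported in $r_1<r<5r_1$. Multiply the values of $\phi-2\pi$, $u$, $w$, $\dot\phi$, $\dot u$, $\dot w$ at $t=0$ by it. This defines smooth data on $S^0$, and by (ii) their $C^n$ norms are bounded in terms of $n$ and $r_1$.

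If $T$ is small and $cT<r_1/2$, Lemma \ref{local} gives a classical solution on $[0,T]$ with these data. It agrees with our motion for $|r-3r_1|<r_1/2$, and it is at rest for $r\ge6r_1$. We use it outside the disc $r\le3r_1$, and obtain a motion of $S^0$ which satisfies (a). Its states at the times $\tau\in\cC$ are bounded in $C^4$ in terms of $r_1$. After decreasing $T$, Lemma \ref{local} gives (d).

\medskip\noindent\emph{The energy.}
For $r\le3r_1$ the energy density is given by
\[
2\rho^2\mathsf e=m(X_7^2+X_8^2)+jX_3^2+\hat\ve_1X_5+\hat N_2X_4+\hat\ve_3X_6+\beta_3(X_2^2+k^2)-2\beta_2X_2k+\beta_4l^2 .
\]
Let $\mathcal G(\phi)=\int_0^\phi\big(\beta_3g(s)-\beta_2\sin s\big)\dd s$. This function increases on $[0,2\pi]$, because there $g\ge|\sin|$ and $\beta_3>|\beta_2|$. Moreover $2\pi\mathcal G(2\pi)=\cE_*$. Write $\Phi$ for $\Phi(r/\lambda)$. By (iii), the quantities $\phi$, $X_2$, $k$, $l$ differ by $O(r)$ from $\Phi$, $g(\Phi)$, $\sin\Phi$, $\cos\Phi-1$. Therefore
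\[
\rho^2\mathsf e=g(\Phi)\,\mathcal G'(\Phi)+O(r),\qquad\text{that is,}\qquad \rho\,\mathsf e=\partial_r\big[\mathcal G(\Phi)\big]+O(1).
\]
As $r\to0$, the angle $\Phi$ tends to $0$ if $t\notin\cC$, while it equals $2\pi$ if $t\in\cC$. Let $1_\cC$ be the indicator function of $\cC$. The energy inside the disc of radius $r$ is then
\begin{equation}\label{Ein}
\cE_{\rm in}(t,r)=2\pi\mathcal G(\phi(t,r))-\cE_*1_\cC(t)+O(r),
\end{equation}
uniformly in $t\in[0,T]$.

Outside this disc the motion is smooth. By (iii), we have $\rho M_1=\mathcal G'(\phi)+O(r)$ and $|\dot\phi|\le Cr^{-1/4}$. So \eqref{balance} gives, for the energy outside the disc,
\[
\partial_t\cE_{\rm out}(t,r)=-2\pi\rho\,(N_1p+N_3q+M_1\dot\phi)=-2\pi\,\partial_t\big[\mathcal G(\phi(t,r))\big]+O(r^{3/4}).
\]
We integrate in time, add \eqref{Ein}, and let $r\to0$. The result is $\cE(t)+\cE_*1_\cC(t)=\cE(0)$.

By \eqref{Ein}, $\cE_{\rm in}(0,3r_1)\le\cE_*+Cr_1$. For $r_1\le r\le5r_1$, the estimates (iii) and $\lambda\le r_1^2$ give $|\phi-2\pi|+|u|+|w|\le Cr_1$ and $|\phi'|\le C$. Hence the cut-off data have bounded $\bs E$, $\bs K$ and $\dot{\bs y}$, and $|\bs\omega|\le Cr_1^{-1/4}$. Their energy is $O(r_1^{3/2})$. This proves (c) for small $r_1$.

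\medskip\noindent\emph{The weak formulation.}
The motion has bounded energy, and it is classical on $[0,T]\times(S^0\setminus\{x_0\})$. A point has zero capacity in two dimensions. So there are smooth functions $0\le\chi_n\le1$ on $S^0$, vanishing near $x_0$, such that $\chi_n\to1$ almost everywhere and $\Grad\chi_n\to0$ in $L^2$. In particular, the motion belongs to the required Sobolev class. The identities \eqref{w1}, \eqref{w2} hold for $\chi_n\bs\zeta$. Since $\bs N,\bs M\in L^2$ and the torque is in $L^1$, we can let $n\to\infty$. This completes the proof. \qed

\section{Consequences of the theorem and discussion}\label{s5}

\subsection{Non-uniqueness of dissipative solutions}

One may hope that an energy inequality selects a unique weak solution. We call a weak solution on $[0,T]$ \emph{dissipative} if it has both of the following properties:
\begin{itemize}
\item $\cE(t)\le\cE(s)$ for $s=0$ and for almost every $s$, and for all $t\ge s$;
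\item $\dot{\mathsf e}-\Div\bs q\le0$ in the sense of distributions.
\end{itemize}
These are the analogues of the strong and the local energy inequality in fluid mechanics.

\begin{theorem}\label{nonuniq}
Under the hypotheses of Theorem \ref{main}, for every $\eta>0$ there are $T<\eta$ and smooth data, with energy at most $\cE_*+\eta$, which have a continuum of distinct dissipative solutions on $[0,T]$. Each of them extends to a global weak solution with $\cE(t)\le\cE(0)$ for almost every $t$.
\end{theorem}

\begin{proof}
In Theorem \ref{main}, let $\cC$ be a Cantor set of measure zero. For $\tau\in\cC$, follow the solution of that theorem up to time $\tau$, and then follow the classical solution given by (d). The states match at time $\tau$, so this motion is classical away from $x_0$. It has bounded energy. By the capacity argument above, it is a weak solution.

Its energy equals $\cE(0)$ on $[0,\tau)\setminus\cC$, and $\cE(0)-\cE_*$ at all other times. Thus different values of $\tau$ give different solutions, and the first inequality holds for every $s\notin\cC$.

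For a smooth function $\zeta$ with compact support in $(0,T)\times S^0$, let
\[
\mathcal L(\zeta)=\int_0^T\!\!\!\int_{S^0}\big(\mathsf e\,\dot\zeta-\bs q\cdot\Grad\zeta\big).
\]
By \eqref{balance}, $\mathcal L(\zeta)=0$ if $\zeta$ vanishes near $[0,T]\times\{x_0\}$. The same is true if only $\zeta(\cdot,x_0)=0$. Indeed, the functions $(1-\chi(nr))\zeta$ then have uniformly bounded first derivatives, and $\mathsf e,\bs q\in L^1$. Applying this to $\zeta-\zeta(\cdot,x_0)$, we find
\[
\mathcal L(\zeta)=\int_0^T\cE(t)\,\dot\zeta(t,x_0)\dd t=\cE_*\,\zeta(\tau,x_0).
\]
Hence $\dot{\mathsf e}-\Div\bs q$ is $-\cE_*$ times the Dirac mass at $(\tau,x_0)$, which proves the second inequality. The state at time $T$ is smooth, so Proposition \ref{exist} continues the solution for all later times.
\end{proof}

\begin{remark}
In these solutions, the energy which concentrates at a time $t\in\cC$ with $t<\tau$ returns immediately. An admissibility condition which ignores a null set of times cannot detect this. We make no claim about uniqueness under the stronger requirement that $\cE$ be non-increasing at every instant.
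\end{remark}

\subsection{Homogeneous shells}

The constitutive law commonly used in computations, see \cite{CMP} and \cite[Section 5.1]{BN}, is the case
\[
(\alpha_1,\dots,\alpha_4)=C\big(\nu,0,1-\nu,\alpha_s(1-\nu)\big),\qquad
(\beta_1,\dots,\beta_4)=D\big(\nu,0,1-\nu,\alpha_t(1-\nu)\big)
\]
of \eqref{iso}. Here $C$ and $D$ are the stretching and bending stiffnesses, $\nu\in(-1,\frac12)$ is Poisson's ratio, and $\alpha_s,\alpha_t>0$ are the correction factors. The conditions \eqref{pos} hold. So Theorems \ref{main} and \ref{nonuniq} apply to plates, spherical shells and analytic domes of revolution, for any choice of the correction factors. For the customary value $\alpha_t=7/10$, formula \eqref{Estar} gives
\[
\cE_*=16\pi D(1-\nu)\int_0^1\sqrt{\alpha_t+(1-\alpha_t)s^2}\dd s\approx44.9\,(1-\nu)\,D .
\]
The threshold in our construction is thus of the order of the bending stiffness, which is cubic in the thickness. The data are strongly concentrated, however, and the collapse proceeds to scales below the thickness. The theorems describe the shell equations, and they do not predict a singularity in the underlying three-dimensional body.

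\subsection{Three-dimensional Cosserat solids}

Let a Cosserat solid occupy a domain $\mathcal B\subset\R^3$. Its strain measures and equations of motion are \eqref{strain} and \eqref{eom}, with three Cartesian directions in place of the two tangent directions. We take any positive definite energy of the form
\begin{equation}\label{iso3}
2W=\alpha_1(\tr\bs E)^2+\alpha_2\tr(\bs E^2)+\alpha_3|\bs E|^2+\beta_1(\tr\bs K)^2+\beta_2\tr(\bs K^2)+\beta_3|\bs K|^2 .
\end{equation}
The curvature energy in the main theorem of \cite{GM} is the case $\beta_1=\beta_3$, $\beta_2=0$.

\begin{theorem}
For every $\eta>0$ there are $C^\infty$ data, at rest outside a ball of radius less than $\eta$ in $\mathcal B$ and with energy less than $\eta$, for which the unloaded equations of motion have no $C^\infty$ solution on $[0,\eta]\times\mathcal B$.
\end{theorem}

\begin{proof}
Assume $0\in\mathcal B$. We use \eqref{ansatz} with $\bs y^0=x$ and with $u,w,\phi$ independent of $x_3$. Thus $\rho=r$, $\psi^0=0$, $k=\sin\phi$ and $l=\cos\phi-1$. We compare this motion with the motion of a plate whose constants are those of \eqref{iso3}, together with $\alpha_4=\alpha_3$ and $\beta_4=\beta_3$. These constants satisfy \eqref{pos}.

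The tensor $\bs K$ is that of the plate, and $\bs E$ has the additional term $(k\,\bs e_r+l\,\bs e_3)\otimes\bs e_3$. The tensor $\bs M$ changes only in its action on $\bs e_3$, which does not affect its divergence. The tensor $\bs N$ has the additional term
\[
(\alpha_1l\,\bs d_1+\alpha_2k\,\bs d_3)\otimes\bs e_r+\alpha_1l\,\bs e_\theta\otimes\bs e_\theta
+\big[(\alpha_2\ve_3+\alpha_3k)\bs d_1+(\alpha_1(\ve_1+\ve_2)+\alpha_0l)\bs d_3\big]\otimes\bs e_3 .
\]
We keep the variables \eqref{X} of the plate. Then we obtain \eqref{eight} with the following terms added on the right:
\begin{align*}
\text{line 2:}\quad& r\big[\hat\ve_3(\alpha_1l+\alpha_2\cos\phi)-k\big((\alpha_1+\alpha_2)\hat\ve_1+\alpha_1X_4\big)-rk(\alpha_2+\alpha_0l-\alpha_3\cos\phi)\big],\\
\text{line 5:}\quad& r\big[\alpha_1l^2+(\alpha_1+\alpha_2)kX_2\big],\\
\text{line 6:}\quad& -r\big[\alpha_1l(k+X_2)+\alpha_2(k+X_2\cos\phi)\big].
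\end{align*}
These terms vanish for $r=0$ and for $X=0$, they are periodic in $X_1$, and they have the parity required in (P3). Hence (P1)--(P5) remain true, and so does Lemma \ref{recover}.

Lemma \ref{local}(i) holds in three dimensions with the same proof. Let $r_1$ be small, and take $T<\min(\delta,\eta,r_1/c)$. We apply Proposition \ref{radial} with $\cO=(-\delta,T)$. As in the proof of Theorem \ref{main}, we get a solution in the cylinder $r<r_0$ which is smooth for $0\le t<T$, and for which $|\bs K|\to\infty$ on the axis as $t\to T$. Its energy per unit length is bounded independently of $T$, and its displacement is $O(r)$.

We keep the initial state in the ball $|x|\le r_1$ and modify it outside. The displacement and the two velocities are multiplied by a cut-off function of $|x|/r_1$ that is supported in $|x|<3r_1$. The rotation is represented by the smooth field of unit quaternions $\mathfrak q=(\cos\frac\phi2,-\sin\frac\phi2\,\bs e_\theta)$, which is orthogonal to $(0,\bs e_3)$. Let $\sigma$ be a smooth function of $|x|/r_1$, supported in $r_1<|x|<3r_1$ and equal to $\pi/2$ near $|x|=2r_1$. We replace $\mathfrak q$ by
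\[
\cos\sigma\;\mathfrak q+\sin\sigma\,(0,\bs e_3)\quad\text{for }|x|\le2r_1,\qquad
(\cos\sigma,\ \sin\sigma\,\bs e_3)\quad\text{for }|x|\ge2r_1 .
\]
This is a smooth field of unit quaternions, and its gradient is bounded by $|\nabla\mathfrak q|+C/r_1$.

The new data are at rest for $|x|\ge3r_1$, and their energy is at most $Cr_1$, which is less than $\eta$ for small $r_1$. A smooth solution on $[0,\eta]\times\mathcal B$ with these data would agree with the solution in the cylinder for $t<T$ and $|x|<r_1-cT$. Its curvature at $x=0$ would then be unbounded as $t\to T$, which is a contradiction.
\end{proof}

We leave open whether the blow-up persists under perturbations without axial symmetry, and whether axisymmetric motions of shells with energy below $\cE_*$ remain smooth for all time.

\end{document}
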